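\documentclass[12pt]{amsart}
\usepackage{times,amsfonts,amsmath,amssymb,amsthm}

\DeclareMathOperator{\Span}{span}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Ran}{Ran}
\newcommand\la{\lambda}
\newcommand\eps{\varepsilon}
\newcommand\Mat{\mathrm{Mat}}
\newcommand\Conf{\mathrm{Conf}}
\newcommand\conf{\mathrm{conf}}
\newcommand\const{\mathrm{const}}
\newcommand\Prob{\mathbb P}
\newcommand\Q{\mathbb Q}
\newcommand\E{\mathbb E}
\newcommand\C{\mathbb C}
\newcommand\B{\mathbb B}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\begin{document}
\title[Infinite Pickrell Measures: a Short Proof]{The Ergodic Decomposition of
Infinite Pickrell Measures. A short proof by adding one column at a time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bufetov proved that the decomposing measure of an infinite Pickrell measure is
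the infinite Bessel point process. A short proof of this theorem is given, for
all real values of the parameter. First, the scaling limit of the radial parts
is read off from one Gram operator. Next, the conditional law of one column of
the matrix yields two moment bounds. One of them shows that the Gaussian
parameter vanishes, and the other justifies the passage to the limit under the
infinite measure.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The purpose of this note is to give a short proof of the main result of
Bufetov's series \cite{B1,B2,B3}, which is stated as Theorem 1.11 in \cite{B1}
and whose proof is finished in \cite{B3}. We take the definitions from that
series but use none of its results.

\subsection{Pickrell measures and their decomposing measures}

For an infinite complex matrix $z\in\Mat(\mathbb N,\C)$, let $z^{(p,q)}$ be its
upper left $p\times q$ corner. Put $z^{(n)}=z^{(n,n)}$, and let
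$\la_1^{(n)}\ge\dots\ge\la_n^{(n)}$ be the eigenvalues of $z^{(n)}(z^{(n)})^*$.

Fix $s\in\mathbb R$. The \emph{Pickrell measure} $\mu=\mu^{(s)}$ \cite{P1,BO} is
the measure under which $z^{(n)}$ has distribution
\begin{equation}\label{pickrell}
\const_{n,s}\det(1+zz^*)^{-2n-s}\,dz
\end{equation}
for every $n\ge1$ with $n+s>0$. For $s>-1$ it is a probability measure. For
$s\le-1$ it is infinite and is defined up to a positive factor. It is invariant
under the two-sided action of $U(\infty)\times U(\infty)$.

Let $\Omega_P$ be the set of pairs $\omega=(\gamma,x)$ with
$x=(x_1\ge x_2\ge\dots\ge0)$ and $\sum x_i\le\gamma<\infty$. The difference
$\gamma-\sum x_i$ is the \emph{Gaussian parameter}. The formulation of the
theorem rests on two earlier results.

\begin{enumerate}
\item[(A)] (Pickrell \cite{P2}, Olshanski and Vershik \cite{OV}, Rabaoui
\cite{R}.) The ergodic invariant probability measures form a family
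$\eta_\omega$, $\omega\in\Omega_P$, and $\eta_\omega$-almost surely
\begin{equation}\label{limits}
\lim_{n\to\infty}\frac{\la_i^{(n)}}{n^2}=x_i\quad(i\ge1),\qquad
\lim_{n\to\infty}\frac{\la_1^{(n)}+\dots+\la_n^{(n)}}{n^2}=\gamma .
\end{equation}
\item[(B)] (Bufetov \cite[Corollary 1]{Bfin}.) There is a unique sigma-finite
measure $\overline\mu^{(s)}$ on $\Omega_P$ such that
$\mu=\int\eta_\omega\,d\overline\mu^{(s)}(\omega)$.
\end{enumerate}
Thus the limits \eqref{limits} exist $\mu$-almost everywhere, and the
\emph{decomposing measure} $\overline\mu^{(s)}$ is their joint distribution
under $\mu$. This is all that we shall use of (A) and (B).

\subsection{The infinite Bessel point process}

\subsubsection{Determinantal measures}
Write $L_2=L_2((0,+\infty),dy)$, and let $\Conf$ be the space of locally finite
configurations on $(0,+\infty)$, multiplicities being allowed. For a compactly
supported Borel function $\varphi\colon(0,+\infty)\to[0,1]$ put
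$\Psi_{1-\varphi}(Y)=\prod_{y\in Y}(1-\varphi(y))$. A finite measure on $\Conf$
is determined by the integrals of the functionals $\Psi_{1-\varphi}$ with
$\varphi$ continuous. To a locally trace class orthogonal projection $\Pi$ in
$L_2$ corresponds the determinantal probability measure $\Prob_\Pi$, for which
\begin{equation}\label{det}
\int\Psi_{1-\varphi}\,d\Prob_\Pi=\det(1-\sqrt\varphi\,\Pi\sqrt\varphi);
\end{equation}
see \cite{So}.

\subsubsection{The subspace $H$}
Let $k$ be the least nonnegative integer such that
$$\sigma=s+2k>-1$$
(it is called $n_s$ in \cite{B1}). Since the Hankel transform is unitary, the
Bessel kernel of Tracy and Widom \cite{TW},
$$
K(y,y')=\frac14\int_0^1J_\sigma(\sqrt{ty})J_\sigma(\sqrt{ty'})\,dt,
$$
defines the orthogonal projection $K$ of $L_2$ onto the subspace
$$
L=\Bigl\{y\mapsto\int_0^1J_\sigma(\sqrt{ty})h(t)\,dt\ :\ h\in L_2(0,1)\Bigr\}.
$$
If $s>-1$, then $k=0$, and we put $H=L$. If $s\le-1$, then $k\ge1$ and
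$\sigma\in(-1,1]$, and we put
$$
H=L+\Span(v_1,\dots,v_k),
$$
where $v_j(y)=y^{\sigma/2-j}$ for $j\ge2$, and
\begin{equation}\label{v1}
v_1(y)=y^{\sigma/2-1}\ \ (\sigma\ne1)\qquad\text{or}\qquad
v_1(y)=\frac{J_{\sigma-1}(\sqrt y)}{\sqrt y}\ \ (\sigma\ne0).
\end{equation}

{\bf Remark.} Both forms of $v_1$ appear in \cite{B1}, and our proof applies to
either. The first has to be excluded for $\sigma=1$, when it is not
square-integrable at infinity. The second has to be excluded for $\sigma=0$,
when it lies in $L$ because $J_{-1}=-J_1$.

\smallskip
Each element of $L$ is $y^{\sigma/2}$ times an entire function, and $v_j(y)$ is
equivalent to a nonzero multiple of $y^{\sigma/2-j}$ as $y\to0$. The following
two properties are therefore clear.
\begin{enumerate}
\item[(H1)] Every function in $H$ is real-analytic on $(0,+\infty)$ and is
square-integrable on $(\eps,+\infty)$ for each $\eps>0$.
\item[(H2)] No nontrivial linear combination of $v_1,\dots,v_k$ lies in $L_2$.
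\end{enumerate}

\subsubsection{Definition of the measure $\B^{(s)}$}
For $s>-1$ put $\tilde\B^{(s)}=\Prob_K$. Now let $s\le-1$. For $\eps>0$ let
$\Conf_\eps$ be the set of configurations contained in $(\eps,+\infty)$, and
let $\Pi^\eps$ be the orthogonal projection onto $\chi_{(\eps,+\infty)}H$. The
\emph{infinite Bessel point process} is the measure $\tilde\B^{(s)}$ that is
carried by $\bigcup_{\eps>0}\Conf_\eps$ and satisfies
\begin{equation}\label{defB}
\tilde\B^{(s)}\big|_{\Conf_\eps}=c_\eps\,\Prob_{\Pi^\eps},\qquad
0<c_\eps<+\infty,
\end{equation}
for every $\eps>0$. These conditions fix the ratios of the numbers $c_\eps$,
and hence the measure up to a positive factor. We do not assume that the
definition is consistent. It will be proved below that $\chi_{(\eps,+\infty)}H$
is closed, that $\Pi^\eps$ is locally of trace class, and that $\tilde\B^{(s)}$
exists.

For every $s$, let $\B^{(s)}$ be the image of $\tilde\B^{(s)}$ under the change
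of variable $x=4/y$.

\subsection{Formulation of the main result}

Put
$$
\Omega_P^0=\Bigl\{(\gamma,x)\in\Omega_P\ :\ \gamma=\sum x_i,\quad x_i>0
\text{ for all }i\Bigr\}.
$$
The map $\conf(\gamma,x)=\{x_1,x_2,\dots\}$ is a Borel injection of
$\Omega_P^0$ into $\Conf$.

\begin{theorem}[Bufetov]\label{main}
For every $s\in\mathbb R$,
\begin{enumerate}
\item the measure $\overline\mu^{(s)}$ is carried by $\Omega_P^0$;
\item $\conf_*\overline\mu^{(s)}=\B^{(s)}$, where for $s\le-1$ both sides are
understood up to a positive factor.
\end{enumerate}
\end{theorem}

\subsection{Historical remarks}

The ergodic decomposition of finite measures of this type was studied by
Borodin and Olshanski \cite{BO}, who raised the question for infinite ones.
Bufetov's answer \cite{B1,B2,B3} is the only proof of Theorem \ref{main} known
to us. It has three main parts.
\begin{enumerate}
\item A general theory of infinite determinantal measures and of their
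convergence gives the scaling limit of the radial parts.
\item Uniform estimates of Jacobi kernels, together with weak convergence of
measures on a space of measures, show that the Gaussian parameter is zero.
\item Harish-Chandra--Itzykson--Zuber integrals provide a weight with which the
infinite radial parts converge to the decomposing measure.
\end{enumerate}
Bufetov and Qiu \cite{BQ} computed kernels associated with $\B^{(s)}$. Qiu
\cite{Q} treated the Hua--Pickrell measures, and Assiotis \cite{As} the finite
inverse Wishart measures. In \cite{Q,As} the small eigenvalues are again
controlled by kernel estimates, as are the tails of the inverse power sums of
the Jacobi ensemble in the recent paper \cite[Section 5]{ABKSW}.

Here the three parts are replaced by Propositions \ref{kernels}, \ref{tail} and
\ref{top}, respectively. The last two are proved directly on matrices, in a few
lines each, and involve no orthogonal polynomials.

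Several ideas are borrowed. Approximation by radial parts is the method of
\cite{OV,BO}. Viewing the infinite Jacobi ensemble as a rank $k$ perturbation of
a finite one is Bufetov's idea \cite{B1,B2}. Formula \eqref{gram} is the usual
least squares formula for a projection, and without the vectors $v_j$ it is the
formula for induced processes of \cite{Bmult}. Conditioning an infinite measure
on a corner occurs in \cite{Bfin}. Lemma \ref{hua} is the computation by which
the measures \eqref{pickrell} are shown to be consistent; it goes back to Hua
\cite{Hua}, see also \cite{P1,N,B1}. Estimating singular values by the distance
from a column to the span of other columns is a familiar device, see for
instance \cite{TV}. What appears to be new is that Hua's computation alone
replaces parts (2) and (3).

\subsection{Organization of the paper}
In Section 2 we find the scaling limit of the projections that govern the radial
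parts. In Section 3, which is independent of Section 2, we prove the two moment
bounds. Section 4 combines these results.

\section{The scaling limit of radial parts of Pickrell measures}

In this section $\eps>0$ is fixed if $s\le-1$. If $s>-1$, we take $\eps=0$ and
$\Pi^0=K$. We write $\chi=\chi_{(\eps,+\infty)}$ and $\theta_T=\chi_{(0,T)}$,
and we assume that $n$ is large.

\subsection{Determinantal representation of the radial parts}

By \eqref{pickrell} and the Weyl integration formula, the eigenvalues
$\la_i^{(n)}$ have joint density proportional to
$\prod_{i<j}(\la_i-\la_j)^2\prod_i(1+\la_i)^{-2n-s}$. Put
$$
y_i^{(n)}=\frac{4n^2}{1+\la_i^{(n)}},\qquad
Y_n=\{y_1^{(n)},\dots,y_n^{(n)}\},\qquad D_n^\eps=\{z: y_1^{(n)}>\eps\}.
$$
In the new variables the density is proportional to
$$
\prod_{i<j}(y_i-y_j)^2\prod_iy_i^s,\qquad 0<y_1<\dots<y_n<4n^2 .
$$
Its restriction to $\{y_1>\eps\}$ has finite mass and is, after normalization,
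the orthogonal polynomial ensemble with weight $y^s$ on $(\eps,4n^2)$. Such an
ensemble is determinantal \cite{So}, and the corresponding operator is the
orthogonal projection $\Pi_n^\eps$ onto $\chi H_n$, where
$$
H_n=\{y^{s/2}p(y)\theta_{4n^2}(y)\ :\ p\text{ a polynomial},\ \deg p<n\}.
$$
In other words,
\begin{equation}\label{finite-n}
\int_{D_n^\eps}\Psi_{1-\varphi}(Y_n)\,d\mu=
\mu(D_n^\eps)\det(1-\sqrt\varphi\,\Pi_n^\eps\sqrt\varphi).
\end{equation}

\begin{proposition}\label{kernels}
The subspace $\chi H$ is closed in $L_2$. For every $T>0$ the operator
$\theta_T\Pi^\eps\theta_T$ is of trace class, and
$\theta_T\Pi_n^\eps\theta_T\to\theta_T\Pi^\eps\theta_T$ in the trace norm.
\end{proposition}

\subsection{Proof of Proposition \ref{kernels}}

\subsubsection{The classical hard edge limit and the case $s>-1$}
Let $K_n$ be the orthogonal projection onto
$$
L_n=\{y^{\sigma/2}p(y)\theta_{4n^2}(y)\ :\ \deg p<n-k\}\subset H_n\cap L_2 .
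$$
We recall why, for every $T>0$,
\begin{equation}\label{HS}
\theta_TK_n\to\theta_TK\quad\text{in the Hilbert--Schmidt norm.}
\end{equation}
Let $P_l^{(\sigma,0)}$ be the Jacobi polynomials. The Heine--Mehler formula
\cite[Theorem 8.1.1]{Sz} states that, uniformly for bounded $w$,
$$
\phi_l(w):=(2l)^{-\sigma}P_l^{(\sigma,0)}\Bigl(1-\frac w{2l^2}\Bigr)
\longrightarrow\phi(w):=w^{-\sigma/2}J_\sigma(\sqrt w).
$$
The square of the norm of $P_l^{(\sigma,0)}$ for the weight $(1-u)^\sigma$ is
$2^{\sigma+1}/(2l+\sigma+1)$. Hence for $y,y'<4n^2$ we have
$$
\frac{K_n(y,y')}{(yy')^{\sigma/2}}=\frac{\sigma+1}{(2n)^{2\sigma+2}}+
\sum_{l=1}^{n-k-1}\frac{2l+\sigma+1}{4n^2}\Bigl(\frac ln\Bigr)^{2\sigma}
\phi_l\Bigl(\frac{l^2y}{n^2}\Bigr)\phi_l\Bigl(\frac{l^2y'}{n^2}\Bigr).
$$
Since $2\sigma+1>-1$, these Riemann sums converge, boundedly for bounded $y$
and $y'$, to
$$
\frac12\int_0^1t^{2\sigma+1}\phi(t^2y)\phi(t^2y')\,dt=
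\frac{K(y,y')}{(yy')^{\sigma/2}}.
$$
The kernels in \eqref{HS} thus converge pointwise, and their squared norms
$\int_0^TK_n(y,y)\,dy$ converge to the squared norm $\int_0^TK(y,y)\,dy$ of the
limit. This implies \eqref{HS}.

If $s>-1$, then $\theta_T\Pi_n^0\theta_T=(\theta_TK_n)(\theta_TK_n)^*$, and the
proposition follows. From now on let $s\le-1$. Taking adjoints in \eqref{HS}
and using $\|K_n\|\le1$, we see that $K_n\to K$ strongly.

\subsubsection{Approximation of the vectors $v_j$}
We claim that there are $v_{j,n}\in H_n$ such that
\begin{equation}\label{vjn}
\chi v_{j,n}\to\chi v_j\quad\text{in }L_2,\qquad j=1,\dots,k.
\end{equation}
If $v_j=y^{\sigma/2-j}=y^{s/2}y^{k-j}$, take $v_{j,n}=\theta_{4n^2}v_j$. It
remains to consider the second form of $v_1$ in \eqref{v1}. By Sonine's
integral \cite[\S12.11]{W}, the functions
$$
f_l(y)=\frac{J_{\sigma+l}(\sqrt y)}{y^{l/2}}=
\frac1{2^l}\int_0^1J_\sigma(\sqrt{ty})\,t^{\sigma/2}(1-t)^{l-1}\,dt,
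\qquad l=1,2,
$$
lie in $L$. The recurrence $J_{\nu-1}(u)+J_{\nu+1}(u)=2\nu J_\nu(u)/u$, applied
with $\nu=\sigma$ and $\nu=\sigma+1$, gives
$$
v_1=4\sigma(\sigma+1)\,y^{-1}f_1-f_1-2\sigma f_2 .
$$
Define $v_{1,n}$ by the same formula with $K_nf_l$ in place of $f_l$. It lies in
$y^{-1}L_n+L_n\subset H_n$. Since $K_nf_l\to f_l$ in $L_2$ and $y^{-1}$ is
bounded on $(\eps,+\infty)$, we obtain \eqref{vjn}.

\subsubsection{The Gram operator}
Define operators $V\colon\C^k\to L_2$ and $B\colon L_2\oplus\C^k\to L_2$, and
an orthogonal projection $F$ in $L_2\oplus\C^k$, by
$$
Vc=\chi\sum_jc_jv_j,\qquad B(f,c)=\chi Kf+Vc,\qquad F(f,c)=(f-Kf,0).
$$
Then $\Ran B=\chi H$ and $BF=0$. Put
$$
G=B^*B+F=\begin{pmatrix}1-K\theta_\eps K&KV\\V^*K&V^*V\end{pmatrix}.
$$
The operator $G$ is injective. Indeed, if $G(f,c)=0$, then $F(f,c)=0$ and
$B(f,c)=0$. This means that $f\in L$ and that $f+\sum c_jv_j$ vanishes on
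$(\eps,+\infty)$. By (H1) it vanishes identically, so $c=0$ by (H2), and then
$f=0$. Since $G-1$ is compact by \eqref{HS}, the operator $G$ is invertible.

From $GF=F$ we get $G^{-1}F=F$, whence $BG^{-1}B^*B=BG^{-1}(G-F)=B$. The
self-adjoint operator $BG^{-1}B^*$ thus takes its values in $\Ran B$ and is the
identity on $\Ran B$. It follows that $\chi H$ is closed and that
\begin{equation}\label{gram}
\Pi^\eps=BG^{-1}B^* .
\end{equation}

Define $V_n,B_n,F_n,G_n$ in the same way from $K_n$ and $v_{j,n}$. By
\eqref{HS}, \eqref{vjn} and the strong convergence $K_n\to K$, each of the four
blocks of $G_n$ converges in norm to the corresponding block of $G$. So $G_n$
is invertible for large $n$, and $G_n^{-1}\to G^{-1}$ in norm. In particular,
$B_n$ is injective on the $n$-dimensional space $\ker F_n=L_n\oplus\C^k$. As
$\Ran B_n\subset\chi H_n$ and $\dim H_n=n$, we have $\Ran B_n=\chi H_n$. The
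argument leading to \eqref{gram} now gives
$$
\theta_T\Pi_n^\eps\theta_T=(\theta_TB_n)\,G_n^{-1}\,(\theta_TB_n)^* .
$$
By \eqref{HS} and \eqref{vjn}, $\theta_TB_n\to\theta_TB$ in the Hilbert--Schmidt
norm. The right-hand side therefore converges in the trace norm to
$\theta_T\Pi^\eps\theta_T$. \qed

\section{Two moment bounds and the vanishing of the Gaussian parameter}

\subsection{Adding one column}

Fix an integer $m\ge1$ with $m+s>0$, and put $r=m^2+1$. With $\|\cdot\|$
denoting the operator norm, write
$$
N_n=1+\|z^{(n)}\|^2=1+\la_1^{(n)},\qquad \rho=\const\cdot N_m^{-r},\qquad
\Q=\rho\,\mu .
$$
The corner $z^{(m)}$ has bounded density on $\C^{m^2}$ under $\mu$, so the
constant can be chosen to make $\Q$ a probability measure. It has the same null
sets as $\mu$. It is invariant under transposition and under finite permutations
of the columns with indices greater than $m$. Expectation with respect to $\Q$
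is denoted by $\E$.

\begin{lemma}\label{hua}
Let $p,q\ge m$, and write $z^{(p,q+1)}=(a\ \ b)$, where $a=z^{(p,q)}$ and
$b\in\C^p$. Under $\Q$ the vector $\xi=(1+aa^*)^{-1/2}b$ is independent of $a$.
For every unit vector $e\in\C^p$ and every $t>0$ we have
$$
\E|\langle\xi,e\rangle|^2=\frac1{q+s},\qquad
\E\bigl(1+|\langle\xi,e\rangle|^2\bigr)^{-t}=\frac{q+1+s}{q+1+s+t}.
$$
\end{lemma}

\begin{proof}
We have $\det(1+aa^*+bb^*)=\det(1+aa^*)(1+|\xi|^2)$ and
$db=\det(1+aa^*)\,d\xi$. Therefore
\begin{multline}\label{split}
\det(1+aa^*+bb^*)^{-p-q-1-s}\,da\,db=\\
=\det(1+aa^*)^{-p-q-s}\,da\cdot(1+|\xi|^2)^{-p-q-1-s}\,d\xi ,
\end{multline}
and the last factor has finite mass because $q+1+s>0$. Start from
\eqref{pickrell} with large $n$, and delete columns and rows one at a time,
using \eqref{split} and its transpose. We find that for all $p,q\ge m$ the
corner $z^{(p,q)}$ has density $\const\cdot\det(1+aa^*)^{-p-q-s}$ under $\mu$.
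Thus \eqref{split} is, up to a constant, the distribution of $(a,\xi)$ under
$\mu$. Since $\rho$ is a function of $a$, independence under $\Q$ follows.

The law of $\xi$ is unitarily invariant. Integrating out $p-1$ coordinates, we
see that $\tau=|\langle\xi,e\rangle|^2$ has density $(q+1+s)(1+\tau)^{-q-2-s}$
on $(0,+\infty)$. This gives both expectations.
\end{proof}

\subsection{The sum of the small eigenvalues}

\begin{proposition}\label{tail}
For $m\le l<n$ we have
$$
\E\,\frac{\la_{l+1}^{(n)}+\dots+\la_n^{(n)}}{n^2}\le\frac1{l+s}.
$$
\end{proposition}

\begin{proof}
Let $b_1,\dots,b_n$ be the columns of $z^{(n)}$, let $a=z^{(n,l)}$, and let $R$
be the orthogonal projection of $\C^n$ onto $\Span(b_1,\dots,b_l)^\perp$. The
projection $1-R$ has rank at most $l$, so Ky Fan's maximum principle gives
$\tr\bigl((1-R)z^{(n)}(z^{(n)})^*\bigr)\le\la_1^{(n)}+\dots+\la_l^{(n)}$.
Equivalently,
$$
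\la_{l+1}^{(n)}+\dots+\la_n^{(n)}\le\tr\bigl(Rz^{(n)}(z^{(n)})^*\bigr)
=\sum_{j=l+1}^n|Rb_j|^2 .
$$
By the permutation invariance of $\Q$, the $n-l$ summands on the right have the
same expectation. Write $b_{l+1}=(1+aa^*)^{1/2}\xi$. Since $Ra=0$, we have
$R(1+aa^*)^{1/2}=R$, and Lemma \ref{hua} gives
$$
\E|Rb_{l+1}|^2=\E|R\xi|^2\le\E|\xi|^2=\frac n{l+s}.
$$
Summing over $j$ finishes the proof.
\end{proof}

\begin{corollary}\label{gauss}
The equality $\gamma=\sum x_i$ holds $\mu$-almost everywhere.
\end{corollary}

\begin{proof}
By \eqref{limits} and Fatou's lemma, $\E(\gamma-x_1-\dots-x_l)\le1/(l+s)$ for
all $l\ge m$. Hence the nonnegative function $\gamma-\sum x_i$ has expectation
zero.
\end{proof}

\subsection{The largest eigenvalue}

\begin{proposition}\label{top}
The functions $\rho^{-1}\bigl(y_1^{(n)}\bigr)^r$, $n\ge m$, form a bounded
sequence in $L_2(\Q)$.
\end{proposition}

\begin{proof}
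In the notation of Lemma \ref{hua}, condition on $a$ and let $e$ be a unit
eigenvector of $aa^*$ with eigenvalue $\|a\|^2$. Then
$$
1+\|(a\ \ b)\|^2\ge\langle(1+aa^*+bb^*)e,e\rangle
=(1+\|a\|^2)\bigl(1+|\langle\xi,e\rangle|^2\bigr).
$$
Put $t=2r$. For $q\ge m$, pass from $z^{(q)}$ to $z^{(q+1)}$ by adding a column
and then a row. Apply the inequality above and Lemma \ref{hua} twice: first with
$p=q$, and then, after transposition, with $p=q+1$. We obtain
\begin{equation}\label{super}
\E\bigl(N_{q+1}^{-t}\mid z^{(q)}\bigr)\le
\Bigl(1+\frac t{q+1+s}\Bigr)^{-2}N_q^{-t}.
\end{equation}
By iteration,
$$
\E\Bigl(\frac{N_m}{N_n}\Bigr)^t\le\prod_{q=m+1}^n\Bigl(1+\frac t{q+s}\Bigr)^{-2}
=O(n^{-2t}).
$$
It remains to observe that
$\rho^{-2}\bigl(y_1^{(n)}\bigr)^{2r}=\const\cdot n^{2t}(N_m/N_n)^t$.
\end{proof}

\section{Completion of the proof of Theorem \ref{main}}

Put $y_i=4/x_i\in(0,+\infty]$, and let $Y$ be the configuration formed by the
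finite $y_i$. Write $D^\eps=\{y_1>\eps\}$, so that $D^\eps=\{Y\in\Conf_\eps\}$
for $\eps>0$. By Corollary \ref{gauss}, it remains to prove that the
distribution of $Y$ under $\mu$ is $\tilde\B^{(s)}$ and that $Y$ is almost
everywhere infinite.

\medskip
{\it The First Step: Passage to the Limit.}

By \eqref{limits}, almost everywhere $y_i^{(n)}\to y_i$ for each $i$. Also
$y_i\to+\infty$ as $i\to\infty$. Let $\varphi\colon(0,+\infty)\to[0,1]$ be
continuous and compactly supported. If $y_i$ lies to the right of the support
of $\varphi$, then for large $n$ so do all $y_j^{(n)}$ with $j\ge i$. Hence
$\Psi_{1-\varphi}(Y_n)\to\Psi_{1-\varphi}(Y)$ almost everywhere.

If $s>-1$, then $\mu$ is a probability measure. Let $n\to\infty$ in
\eqref{finite-n} with $\eps=0$. Bounded convergence and Proposition
\ref{kernels} show that $Y$ has distribution $\Prob_K=\tilde\B^{(s)}$.

Now let $s\le-1$, and assume that $\eps>0$ satisfies $\Q(y_1=\eps)=0$. This
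excludes at most countably many values. Then $\chi_{D_n^\eps}\to\chi_{D^\eps}$
almost everywhere. We have $d\mu=\rho^{-1}d\Q$ and
$$
\rho^{-1}\chi_{D_n^\eps}\le\eps^{-r}\rho^{-1}\bigl(y_1^{(n)}\bigr)^r .
$$
By Proposition \ref{top}, the functions on the left are uniformly integrable
with respect to $\Q$. Hence $\mu(D_n^\eps)\to\mu(D^\eps)<+\infty$, and we may
pass to the limit under the integral sign in \eqref{finite-n}. Together with
Proposition \ref{kernels}, this gives
$$
\int_{D^\eps}\Psi_{1-\varphi}(Y)\,d\mu=
\mu(D^\eps)\det(1-\sqrt\varphi\,\Pi^\eps\sqrt\varphi).
$$
Since $\varphi$ is arbitrary,
\begin{equation}\label{result}
(Y_*\mu)\big|_{\Conf_\eps}=\mu(D^\eps)\,\Prob_{\Pi^\eps},\qquad
\mu(D^\eps)<+\infty.
\end{equation}

\medskip
{\it The Second Step: Every $\eps$ is Allowed, and $\mu(D^\eps)>0$.}

Let $s\le-1$, and let $\eps>0$ be arbitrary. Since $y_1>0$ almost everywhere, we
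can choose $\delta\in(0,\eps)$ with $\Q(y_1=\delta)=0$ and $\mu(D^\delta)>0$.
Then \eqref{result} holds for $\delta$. By \eqref{det} with
$\varphi=\chi_{\{\eps\}}$, there is $\Prob_{\Pi^\delta}$-almost surely no
particle at $\eps$. Hence $\Q(y_1=\eps)=0$, and \eqref{result} holds for $\eps$
as well.

Next, \eqref{det} with $\varphi=\chi_{[\delta,\eps]}$ gives
$$
\mu(D^\eps)=\mu(D^\delta)
\det\bigl(1-\chi_{[\delta,\eps]}\Pi^\delta\chi_{[\delta,\eps]}\bigr).
$$
If the determinant were zero, the range $\chi_{(\delta,+\infty)}H$ of the
projection $\Pi^\delta$ would contain a nonzero function supported in
$[\delta,\eps]$, contrary to (H1). So $\mu(D^\eps)>0$.

The measure $Y_*\mu$ is thus carried by $\bigcup_{\eps>0}\Conf_\eps$ and
satisfies \eqref{defB} for every $\eps>0$. Therefore $\tilde\B^{(s)}$ exists and
coincides with $Y_*\mu$.

\medskip
{\it The Third Step: There Are Infinitely Many Particles.}

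Let $\Pi$ be $K$ if $s>-1$, and any of the $\Pi^\eps$ if $s\le-1$. The space $L$
is infinite-dimensional, so by (H1) the projection $\Pi$ has infinite rank.
Taking $\varphi=\frac12\chi_{[1/T,T]}$ in \eqref{det}, we get
$$
\int2^{-\#Y}\,d\Prob_\Pi(Y)\le
\exp\Bigl(-\frac12\tr\chi_{[1/T,T]}\Pi\chi_{[1/T,T]}\Bigr)\longrightarrow0
\qquad(T\to\infty).
$$
Hence $Y$ is infinite $\mu$-almost everywhere, that is, all the $x_i$ are
positive. With Corollary \ref{gauss}, this proves the first claim of Theorem
\ref{main}. The second claim is the equality $Y_*\mu=\tilde\B^{(s)}$ written in
the variable $x=4/y$. \qed

\end{document}
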